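\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\st}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{UNIQUENESS OF MEROMORPHIC FUNCTIONS\\ SHARING FOUR SMALL FUNCTIONS\\ WITHOUT MULTIPLICITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that two meromorphic functions on $\C$ which share four small functions, ignoring multiplicities, are equal whenever the cross-ratio of the four functions is nonconstant. For such targets, the number five in the theorem of Nevanlinna and Li--Qiao can therefore be lowered to four, which is optimal.
\begin{center}{\bf R\'esum\'e}\end{center}
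Deux fonctions m\'eromorphes sur $\C$ qui partagent, sans multiplicit\'es, quatre petites fonctions de birapport non constant sont \'egales. Le nombre quatre est optimal.
\end{abstract}

\section{Introduction}

In 1926, R.~Nevanlinna \cite{N1} proved that a nonconstant meromorphic function on $\C$ is determined by the inverse images, taken as sets, of five values. He then asked \cite{N2} what happens when the values are replaced by slowly moving targets.

A meromorphic function $a$ is \emph{small} with respect to $f$ if $T_a(r)=o(T_f(r))$ outside a set of finite measure. The constant $\infty$ counts as small. We say that $f$ and $g$ \emph{share} $a$ if $f-a$ and $g-a$ have the same set of zeros (for $a=\infty$, if $f$ and $g$ have the same set of poles). No condition on multiplicities is implied. Nevanlinna's question was answered in 2000 by Y.~Li and J.~Qiao.

\st{Theorem A.} (\cite{LQ}) \emph{Two nonconstant meromorphic functions which share five distinct small functions are equal.}

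\medskip
Theorem A is also a consequence of K.~Yamanoi's Second Main Theorem.

\st{Theorem B.} (\cite{Y}) \emph{If $a_1,\dots,a_q$ are distinct and small with respect to $f$, and $\varepsilon>0$, then $(q-2-\varepsilon)T_f(r)\le\sum_j\overline N(r,f=a_j)$ outside an exceptional set.}

\medskip
For four targets, P.~Li and C.-C.~Yang obtained the following.

\st{Theorem C.} (\cite{LY}) \emph{If nonconstant $f$ and $g$ share four distinct small functions with the same multiplicities, then $g$ is a M\"obius transform of $f$ with small coefficients.}

\medskip
The assumption on multiplicities was later weakened, see \cite{I,L}. It cannot be omitted, as the examples of Gundersen \cite{G}, Reinders \cite{R} and Steinmetz \cite{S1} show. Even for constant targets, the case where multiplicities are counted for just one value was a long-standing problem; see the survey \cite{S2} and the solution announced in \cite{LWY}.

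All these examples have constant targets. A M\"obius transformation with small coefficients makes the targets move, but it leaves their cross-ratio constant. So there remains the question whether five targets are needed in Theorem A when the configuration itself moves. We know of no earlier answer that makes no assumption on multiplicities or counting functions. We show that four targets suffice.

\st{Theorem 1.} \emph{Let $f,g$ be nonconstant meromorphic functions on $\C$, and let $a_1,\dots,a_4$ be distinct and small with respect to $f$ and $g$. Assume that:}

(a) \emph{$f$ and $g$ share $a_1,\dots,a_4$, possibly outside a discrete set whose counting function is $o(T_f+T_g)$;}

(b) \emph{the cross-ratio of $a_1,\dots,a_4$ is nonconstant.}

\noindent\emph{Then $f=g$.}

\medskip
Three targets do not suffice, since $e^z$ and $e^{-z}$ share $0,1,\infty$. Taking the targets $0,1,\infty,z$, we get:

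\st{Corollary 1.} \emph{A transcendental meromorphic function is determined, among such functions, by the sets of its zeros, one-points, poles and fixed points.}

\medskip
Taking $a_4=\infty$, we get:

\st{Corollary 2.} \emph{Two nonconstant entire functions which share three distinct finite small functions $a_1,a_2,a_3$, with $(a_3-a_1)/(a_2-a_1)$ nonconstant, are equal.}

\medskip
The same proof shows how far (b) can be relaxed. Put
\[
\Sigma=\{-1,2,\tfrac12\}\cup\{e^{\pm i\pi/3}\}\cup\{-8,-\tfrac18,9,\tfrac19,\tfrac98,\tfrac89\}.
\]

\st{Theorem 2.} \emph{For transcendental $f,g$, Theorem 1 remains true if the cross-ratio is a constant outside $\Sigma$. It fails for each constant in $\Sigma$.}

\st{Remark.} Our counting of zeros is of the kind used by G.~Dethloff and T.~V.~Tan \cite{DT}. An auxiliary function built from $f$ and $g$ vanishes at the shared points, and it vanishes to higher order where the multiplicities are under control. The surplus of zeros allows one to save targets. In \cite{DT} the control is a hypothesis on truncated multiplicities. We have no such hypothesis, but with four targets the count of the zeros of $f-g$ is an equality, and from this equality we recover the multiplicities at almost all shared points. Further auxiliary functions then provide the surplus.

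Freezing the targets on regions where they are almost constant is Yamanoi's idea, and the use of the hyperbolic metric in this context is due to McQuillan (see \cite{Ga}). Our limit measure is in the spirit of \cite{BS}. The trace estimate in Lemma 2.1 is a variant of Shimizu's lemma. The functions $\Phi_b$ of Section 3 are moving versions of auxiliary functions of Mues and Rudolph (see \cite{S2}). Theorems A, B, C and \cite{LWY} are not used.

\section{Preliminaries}

Put $D_t=\{|z|<t\}$ and $N(r,X)=\int_1^r\#(X\cap D_t)\,dt/t$ for a discrete set $X$. From \cite{H} we use the First Main Theorem, the lemma on the logarithmic derivative, and the three function theorem. The last says that a nonconstant $h$ cannot satisfy $\overline N(r,h=b)=o(T_h)$ for three distinct small functions $b$.

Hyperbolic metrics have curvature $-1$, and $\HH$ is the upper half-plane. By the collar theorem \cite{B}, a puncture of a hyperbolic surface has a neighbourhood bounded by a horocycle of length $1$. A sufficiently short simple closed geodesic has a collar bounded by two equidistant curves of length $1$. All these sets are disjoint. The band between such a boundary curve and the parallel curve of length $1/2$ is called a \emph{rim}. Its area is at least $1/2$.

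For $\alpha\in\PP$ let $Y_\alpha=\PP\setminus\{0,1,\infty,\alpha\}$. We call $\alpha$ \emph{degenerate} if $\alpha\in\{0,1,\infty\}$. The area of $Y_\alpha$ is then $2\pi$, and otherwise it is $4\pi$. For nondegenerate $\alpha$ the maps
\begin{equation}\label{klein}
\kappa_1=x,\qquad\kappa_2=\frac\alpha x,\qquad\kappa_3=\frac{x-\alpha}{x-1},\qquad\kappa_4=\frac{\alpha(x-1)}{x-\alpha}
\end{equation}
form a group which permutes $0,1,\infty,\alpha$ simply transitively. When $\alpha$ tends to a degenerate value, two of the four points collide. The map $\kappa_l$ which exchanges these two tends to a M\"obius map. The other two nontrivial maps tend to constants, locally uniformly off $\{0,1,\infty\}$.

\medskip
We need three pairs of maps $F,G:E\to\PP$ of degree $d$. They are forms of the examples in \cite{G,R,S1}. At a point where $F=G$, we record the two multiplicities of the common value.

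\smallskip
(I) $E=\PP$, $F=w(2w-1)$, $G=w^2/(2w-1)$, $d=2$. The four values are $0,1,\infty,-\frac18$. The multiplicities are $(1,2)$ at $w=0,1$ and $(2,1)$ at $w=\infty,\frac14$. At $w=\frac12$ and $w=-\frac12$, the pair $(F,G)$ equals $(0,\infty)$ and $(1,-\frac18)$. We call these two points \emph{unshared}.

\smallskip
(II) $E$ is the elliptic curve $v^2=u(u+1)(u+4)$, $d=4$, and
\[
F=\frac{uv}{4(u+1)},\qquad G=\frac{(u+4)v}{4(u+1)^2}.
\]
The four values are $0,\pm1,\infty$. We have $F^2-1=\frac{(u+2)^3(u-2)}{16(u+1)}$ and $G^2-1=\frac{(u-2)^3(u+2)}{16(u+1)^3}$. Over each value there is one point with multiplicities $(1,3)$ and one with $(3,1)$.

\smallskip
(III) $E$ is the smooth projective cubic $uv(u+v)=2$, $d=6$, $F=R(u)$ and $G=R(v)$, where $R(s)=(4-s^3)/(3s^2)$. The four values are $\infty$ and the cube roots of unity $\omega$. We have $R(s)-\omega=-(s-\omega)(s+2\omega)^2/(3s^2)$. Over each value there are three points, with multiplicities $(1,1)$, $(1,4)$ and $(4,1)$.

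\smallskip
In each case we have found $2d$ \emph{shared} points. They exhaust the solutions of $F=G$. Let $E^\circ$ be $E$ minus the shared and unshared points. By the Riemann--Hurwitz formula, $F$ and $G$ are unramified on $E^\circ$. So both are coverings of the sphere minus the four values, and $\chi(E^\circ)=-2d$. The map $(F,G)$ is an immersion of $E$. It is birational onto its image, because over a given value the multiplicities distinguish the points. In cases (II) and (III) we have $G=F\circ\iota$ for an involution $\iota$ of $E$, namely $\big(-\frac{u+4}{u+1},\frac{3v}{(u+1)^2}\big)$ and $(v,u)$ respectively.

A \emph{model over $\alpha$} is a triple $(E,F,G)$ obtained from (I), (II) or (III) by a M\"obius transformation taking the four values to $\{0,1,\infty,\alpha\}$, and possibly by exchanging $F$ and $G$. Necessarily $\alpha\in\Sigma$. We identify models with the same $\alpha$ and the same image curve. There are finitely many models.

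\st{Lemma 2.1.} \emph{Write $Y_\alpha=\Gamma\backslash\HH$, where the stabilizer of $\infty$ in $\Gamma$ is generated by $\theta(\tau)=\tau+1$. Let $\gamma(\tau)=p\tau+\beta$ with $p>1$ and $\beta$ real. Assume that $\Gamma\gamma$ contains no elliptic element. Then $\alpha$ is nondegenerate and $p\in\{2,3,4\}$. Moreover, $p$ determines $(\Gamma,\Gamma\gamma)$ up to conjugation by a real translation.}

\begin{proof}
The absence of elliptic elements passes to $\Gamma\gamma\Gamma$, to $\Gamma\gamma^{-1}$, and to conjugates under the normalizer of $\Gamma$. The stabilizer of a cusp $x\in\mathbb R$ is generated by a matrix $P_x:u\mapsto u+\det(v_x,u)v_x$, where $v_x=w_x\cdot(x,1)$ and $w_x>0$. Let $x'=\delta x$ with $\delta\in\Gamma$. The traces of $\delta^{-1}\gamma P_x^k$ form an arithmetic progression with difference $\pm\det(v_{x'},\gamma v_x)$, and it must avoid $(-2,2)$. Hence, for $\Gamma$-equivalent cusps $x,x'$,
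\begin{equation}\label{trace}
w_xw_{x'}\,|px+\beta-x'|\notin(0,4\sqrt p).
\end{equation}
If $\alpha$ is degenerate, we may take $\Gamma=\Gamma_0(4)$. Then $w_x=2$ for $x\in\Z$, and \eqref{trace} fails for $x=0$ and a suitable integer $x'$.

\emph{Description of $\Gamma$.} Let $\alpha$ be nondegenerate. The quotient of $Y_\alpha$ by the group \eqref{klein} has signature $(0;2,2,2,\infty)$. Its Fuchsian group $\Gamma^*$ is generated by involutions with $\iota_3\iota_2\iota_1=\theta$. The group $\Gamma$ is the kernel of the map sending them to the three nontrivial elements of $(\Z/2)^2$. Put $\iota_{k+3}=\theta\iota_k\theta^{-1}$, $x_k=\iota_k(\infty)$ and $w_k=w_{x_k}$. Then $\iota_k(\tau)=x_k-w_k^{-2}(\tau-x_k)^{-1}$. From $\iota_{k+1}\iota_k\iota_{k-1}=\theta$ we get $\iota_k(x_{k-1})=x_{k+1}$, that is,
\[
(x_{k+1}-x_k)(x_k-x_{k-1})=w_k^{-2}.
\]
So the three gaps $b=x_2-x_1$, $c=x_3-x_2$, $e=x_4-x_3$ are positive and have sum $1$. They determine $\Gamma$ up to translation.

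The triple $(\iota_2,\iota_2\iota_1\iota_2,\iota_3)$ has the same properties. By the last formula its new cusp, which is $\Gamma$-equivalent to $x_1$, is
\[
x^*=x_2+\frac{bc}{1-c},\qquad\text{with}\quad w_{x^*}=w_1\frac{1-c}c.
\]
The numbers $w_x$ form a discrete set, so we may choose a triple minimizing $w_1+w_2+w_3$. Then all gaps are at most $1/2$. After a shift of indices, a translation, and possibly the reflection $\tau\mapsto-\bar\tau$, we have $e\le b\le c\le\frac12$ and $(x_1,x_2,x_3)=(-b,0,c)$. Put $M=w_2^2=1/(bc)$. Then $M\le9$, with equality only if $e=b=c=\frac13$.

\emph{Bounds for $p$.} By \eqref{trace} for $x,x'\in\Z$, no nonzero element of $\beta+\Z+p\Z$ has modulus less than $4\sqrt p/M$. So $p=p'/q'$ is rational, with $p'q'\le81/16$ in lowest terms. Thus $p\in\{2,3,4,5\}$ and $M\ge4\sqrt p$. Since $4\sqrt2/9>\frac12$, we also have $\beta\in\Z$, and we may take $\beta=0$. The trace of $\theta\gamma P_0$ is $(p+1-M)/\sqrt p$, which gives
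\[
M\ge(1+\sqrt p)^2 .
\]
Hence $p\le4$, and $p=4$ forces $e=b=c=\frac13$.

\emph{The case $p=3$.} For $x=c$, $x'=c+1$, the quantity in \eqref{trace} is $(1-2c)/(ce)\le1/c\le3$. So $c=\frac12$, $x^*=b$, and $\frac14\le b=2/M<0.27$. For $x=-b$, $x'=b-1$, the quantity is $|1-4b|/(be)<2$. So $b=e=\frac14$.

\emph{The case $p=2$.} For $x=-b$, $x'=x^*-1$, the quantity is
\[
\frac{|e-b(1-c)|}{bce}=\Big|M-\frac{1-c}{ce}\Big|.
\]
Here $5.8<M\le9$. From $(\frac12-b)(\frac12-c)\ge0$ we get $e\ge\frac12-\frac2M>0.15$. Therefore
\[
\frac M2\le\frac{1-c}{ce}\le\frac1c+\frac1e<9.7 .
\]
The quantity is thus less than $4\sqrt2$, so it is zero. This means that $e=b(1-c)$ and $\gamma(-b)=x^*-1$.

Consequently some element of $\Gamma\gamma$ fixes $-b$ and multiplies $v_{-b}$ by $\pm c/(\sqrt2(1-c))$. Conjugating its inverse by $\iota_1$, we obtain a map satisfying the hypothesis of the lemma with $p^*=2(1-c)^2/c^2\ge2$. By the above, either $p^*=2$, or $p^*=3$ and $c=\frac12$, or $p^*=4$ and $c=\frac13$. The formula for $p^*$ excludes the last two cases. So $(e,b,c)=(\frac16,\frac13,\frac12)$.

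The reflection preserves each of the three groups found. This is clear for $c=\frac13$. For $c=\frac12$, the triple containing $x^*$ is the mirror image of the given one.
\end{proof}

\st{Lemma 2.2.} \emph{Let $\varphi,\psi$ be meromorphic in the unit disc, and assume that they restrict to coverings of the punctured disc onto $Y_\alpha$. Suppose that $\varphi(0)=\psi(0)$, with different multiplicities, and that $\varphi=\psi$ has no isolated solution in the punctured disc. Then $\alpha\in\Sigma$, and $(\varphi,\psi)=(F,G)\circ\xi$ for a model over $\alpha$ and a covering $\xi$ onto $E^\circ$.}

\begin{proof}
Let the multiplicities be $k<k'$, and let $J:\HH\to Y_\alpha$ be normalized as in Lemma 2.1 at the puncture $\varphi(0)$. Then $\varphi(e^{2\pi i\tau})=J(k\tau+\beta_1)$ and $\psi(e^{2\pi i\tau})=J(k'\tau+\beta_2)$ with $\beta_1,\beta_2$ real. So $(\varphi,\psi)$ parametrizes the curve $(J,J\circ\gamma)$, where $\gamma$ has multiplier $p=k'/k$. An elliptic element of $\Gamma\gamma$ would give an isolated solution of $\varphi=\psi$. By Lemma 2.1, $p\in\{2,3,4\}$, and $p$ determines the curve and the four values up to a M\"obius transformation. The pairs (I), (II), (III) realize these three values of $p$.
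\end{proof}

\section{Proof of Theorem 1}

Suppose that $f\not\equiv g$, and put $T=T_f+T_g$. A M\"obius transformation with small coefficients takes the targets to $0,1,\infty,a$, where $a$ is the cross-ratio. We shall use only the following two consequences of (b):
\begin{equation}\label{stand}
\log r=o(T),\qquad\text{$a$ is not identically equal to an element of $\Sigma$.}
\end{equation}
Let $S$ be the set of points at which $f$ or $g$ equals a target, or at which $a\in\Sigma\cup\{0,1,\infty\}$. Then $S=S^*\cup S_0$, where $N(r,S_0)=o(T)$ and, at each point of $S^*$, both $f$ and $g$ equal the same target and $a\notin\Sigma\cup\{0,1,\infty\}$. A point of $S^*$ is \emph{equal} or \emph{unequal} according as the two multiplicities there agree or not.

Let $\Omega=\C\setminus S$, and let $Z$ be the set of solutions of $f=g$ in $\Omega$. Counting the zeros of the difference of $f$ and $g$ gives
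\begin{equation}\label{basic}
N(r,S^*)+N(r,Z)\le T+O(1).
\end{equation}

Distances and areas in $\Omega$ refer to its hyperbolic metric $\lambda|dz|$. Let $L(t)$ be the length of $\partial D_t$, and put
\[
\cA(r)=\int_1^r\operatorname{area}(D_t)\,\frac{dt}t .
\]
The Schwarz lemma gives $T=O(\cA)$. Since $\Delta\log\lambda=\lambda^2-2\pi\sum_{s\in S}\delta_s$, Jensen's formula shows that the mean of $\log\lambda$ on $\partial D_r$ is $\cA/2\pi-N(r,S)+O(1)$.

Regard $\cA$ as a function of $\log r$. Outside a set of finite measure for $dr/(r\log r)$, the usual calculus lemmas give $\cA''\le\cA^4$ and $\cA'\log r\le\cA^{3/2}$. By concavity of the logarithm, the first inequality bounds the mean of $\log\lambda$ from above by $O(\log\cA)$. By the Cauchy--Schwarz inequality, the second gives $\int_1^rL(t)\,dt/t=O(\cA^{3/4})$.

Choose $r=r_n\to\infty$ outside this set and outside the exceptional sets of all the small terms. Asymptotic statements will refer to this sequence or to a subsequence. We have
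\begin{equation}\label{area}
\cA\le(2\pi+o(1))N(r,S)\le(2\pi+o(1))T .
\end{equation}
The $R$-neighbourhood of $\partial D_t$ has area at most $C_R(L(t)+1)$. Hence, for each fixed $R$,
\begin{equation}\label{bdry}
\int_1^r\operatorname{area}(\text{$R$-neighbourhood of }\partial D_t)\,\frac{dt}t=o(T).
\end{equation}

Put $f_l=\kappa_l(f)$ and $g_l=\kappa_l(g)$, with $a$ in place of $\alpha$ in \eqref{klein}. These functions omit $0,1,\infty,a$ on $\Omega$. A unit tangent vector of $\Omega$ determines a universal covering $\pi:\HH\to\Omega$ sending the upward vector at $i$ to it. We associate to the vector the \emph{tuple} $(a,f_1,\dots,f_4,g_1,\dots,g_4)\circ\pi$.

By Montel's theorem, the closure of the set of these tuples is a compact metrizable space, on which $PSL_2(\mathbb R)$ acts by precomposition. Integrate the Liouville measure over $D_t$ against $dt/t$ on $[1,r_n]$, and normalize. This gives probability measures $\nu_n$ on the space of tuples, and we may assume that $\nu_n\to\nu$. A fixed element of $PSL_2(\mathbb R)$ preserves the Liouville measure and moves base points a bounded distance. So $\nu$ is invariant, by \eqref{bdry}.

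We keep the letters $a,f_l,g_l$ for the entries of limit tuples. A tuple is \emph{ideal} if:
\begin{itemize}
\item $a$ is a constant $\alpha$;
\item some $f_l$ and some $g_{l'}$ are universal coverings of $Y_\alpha$;
\item none of the equations $f_l=g_l$ has an isolated solution.
\end{itemize}
For a model $m=(E,F,G)$ over $\alpha$, let $\cO_m$ be the set of tuples with $a=\alpha$ and $(f,g)=(F,G)\circ\xi$, where $\xi:\HH\to E^\circ$ is a universal covering. These tuples are ideal.

\st{Lemma 3.1.} \emph{Almost every tuple is ideal, and $N(r,S^*)=T+o(T)$.}

\begin{proof}
For an entry $u$ and a smooth $2$-form $\omega$ on $\PP$, let $\omega(u)$ be the density of $u^*\omega$ at $i$. It is a continuous function of the tuple. Let $\mu$ be the spherical form of mass $1$. The Ahlfors--Shimizu formula gives $\int\mu(a)\,d\nu=0$, so $a$ is almost surely constant. Together with \eqref{area}, it also gives
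\begin{equation}\label{deg}
\int\sum_l\big(\mu(f_l)+\mu(g_l)\big)\,d\nu=\lim\frac{4T}\cA\ge\frac2\pi .
\end{equation}

Consider an ergodic component $\nu'$ on which $a$ is a constant $\alpha$. If $\omega=dd^c\phi$, then $\omega(u)$ is a multiple of the Laplacian of $\phi\circ u$ at $i$. Its integral vanishes by invariance. Hence $\int\omega(u)\,d\nu'=\deg(u)\int\omega$ for every $\omega$, where $\deg(u)=\int\mu(u)\,d\nu'$.

A nonconstant $u=f_l$ maps $\HH$ into $Y_\alpha$, by Hurwitz's theorem. Let $\omega$ increase to the hyperbolic area form of $Y_\alpha$. The Schwarz lemma gives
\[
\deg(u)\cdot\operatorname{area}(Y_\alpha)\le\nu'(u\text{ is nonconstant}),
\]
with equality only if $u$ is almost surely constant or a covering. If $\alpha$ is degenerate, at most two of the $f_l$ are nonconstant, by the remark after \eqref{klein}. In both cases $\sum_l\deg(f_l)\le1/\pi$, and the same holds for the $g_l$.

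So equality holds in \eqref{deg} and in almost every component. This gives the second condition for an ideal tuple. It also gives $\cA\sim2\pi T$. By \eqref{basic} and \eqref{area} we get $N(r,S^*)\sim T$ and $N(r,Z)=o(T)$.

By \eqref{bdry}, the $\nu_n$-measure of the vectors within distance $R$ of $Z$ now tends to $0$, for each $R$. An isolated solution of $f_l=g_l$ gives a solution for all nearby tuples. So the third condition holds almost surely.
\end{proof}

For $s\in S$, the quotient of $\HH$ by the stabilizer of a cusp over $s$ is a punctured disc. We may thus regard $a,f_l,g_l$ as meromorphic functions in the unit disc, with $0$ corresponding to $s$.

\st{Lemma 3.2.} \emph{Let $s_n\in S^*$. Suppose that tuples at points of the rims of $s_n$ converge to an ideal tuple with $a=\alpha$. Then, after passing to a subsequence:}

(i) \emph{if $\alpha$ is nondegenerate, $a$, $f$ and $g$ converge on the whole unit disc;}

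(ii) \emph{if the $s_n$ are unequal, the limit lies in some $\cO_m$.}

\begin{proof}
All the functions converge on the punctured disc. The function $a$ omits three values on the whole disc, so it converges there. Suppose that $f_l$ has a nonconstant limit $\varphi$. Since $f_l$ omits some $c\in\{0,1,\infty\}$ on the whole disc, and $\varphi$ omits $c$ on the punctured disc, the maximum principle gives convergence at $0$ too. This proves (i). If $\alpha$ is nondegenerate, (ii) follows from Hurwitz's theorem and Lemma 2.2.

Let $\alpha$ be degenerate. Then $f_l(s_n)$ is not one of the two colliding targets. Indeed, otherwise Hurwitz's theorem would show that $f_l$ meets both of them near $0$. But $f_l$ meets a target only at $0$, where the targets are distinct.

Exactly two $f_l$ have nonconstant limits, and these limits are coverings. There are also exactly two $l$ for which $f_l(s_n)$ is not a colliding target, so these are the same two. As $f_l(s_n)=g_l(s_n)$, the same indices serve for $g$. For such an $l$, the limits of $f_l$ and $g_l$ have the same multiplicities at $0$ as $f_l$ and $g_l$. Lemma 2.2 now gives $\alpha\in\Sigma$, a contradiction.
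\end{proof}

For each model $m$, fix a finite set $X_m\subset E$ containing all the shared points and no unshared point. Fix sufficiently small disjoint closed discs $\Delta_x$ around its points. A \emph{cell of type $m$ and accuracy $\delta$} is a connected set $U\subset\C$, together with holomorphic embeddings $\pi_x:\Delta_x\to U$ for $x\in X_m$, such that:
\begin{itemize}
\item $|a-\alpha|<\delta$ on $U$;
\item $f\circ\pi_x$ and $g\circ\pi_x$ are within spherical distance $\delta$ of $F$ and $G$;
\item the \emph{chart} $\pi_x(\Delta_x)$ meets $S$ in one point, lying in $S^*$, if $x$ is shared, and it misses $S$ otherwise.
\end{itemize}
For small $\delta$, the points of $S^*$ in a cell have the multiplicities of the model, by Rouch\'e's theorem.

\st{Lemma 3.3.} \emph{For each $n$ there is a family of cells, with disjoint charts and accuracy $o(1)$, such that:}

(i) \emph{the unequal points outside the charts have counting function $o(T)$;}

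(ii) \emph{$\int_1^r\#\{\text{cells meeting }\partial D_t\}\,dt/t=o(T)$.}

\begin{proof}
Fix $\varepsilon\in(0,1)$. It suffices to prove (i) with $C\varepsilon T$ in place of $o(T)$, where $C$ does not depend on $\varepsilon$, and then to let $\varepsilon$ tend to $0$ slowly. Call a function of $t$ \emph{negligible} if its integral against $dt/t$ on $[1,r_n]$ is at most $C\varepsilon T$ for large $n$. By \eqref{bdry}, the number of disjoint sets of area bounded below which lie within a bounded distance of $\partial D_t$ is negligible. All the statements below hold for large $n$, uniformly, by compactness.

\emph{Regular points.} Choose compact sets $\cK_m\subset\cO_m$, and a compact set $\cK_0$ of ideal tuples outside $\bigcup\cO_m$, whose union has measure greater than $1-\varepsilon$. Let $\delta_n\to0$ so slowly that the $\delta_n$-neighbourhood of this union has $\nu_n$-measure greater than $1-\varepsilon$. A point of $\Omega$ is \emph{regular}, of type $m$ or $0$, if some tuple at that point is within $\delta_n$ of $\cK_m$ or $\cK_0$. The area of the irregular part of $D_t$ is negligible.

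Fix a model $m$. Within any fixed distance of the regular points of type $m$, the tuples are close to a compact subset of $\cO_m$. So all regular points there have type $m$. Since $(F,G)$ is birational, an element of $\cO_m$ determines its covering $\xi$. Hence the equation $F\circ\xi=f$ defines there a single-valued holomorphic map $\xi$ into $E^\circ$, which is locally close to these coverings. Paths of bounded length lift uniquely under $\xi$.

\emph{A plane graph.} Choose a bouquet of $2d+1$ loops at a point $x_0\in E^\circ$ which cuts $E$ into discs, each containing one puncture of $E^\circ$. Call these discs \emph{faces}, and mark one corner of each face at $x_0$. A \emph{vertex} is a point with $\xi=x_0$ which lies within distance $1$ of a regular point of type $m$. The points with $\xi=x_0$ are centres of disjoint discs of a fixed radius. So if $V$ is the number of vertices in $D_t$, then $\varepsilon V$ is negligible.

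Join these vertices by those lifts of the loops which lie in $D_t$ and have vertices at both ends. This gives a plane graph. A lift starting at a vertex is missing from the graph only if it meets $\partial D_t$ or ends at the centre of an irregular disc. So the number of missing lifts is negligible. By Euler's formula, the graph has at least $2dV$ bounded regions, up to a negligible number.

Consider the outer boundary walks of these regions. Those which pass a missing lift are negligible in number. Any other walk covers the boundary of a face $k$ times, for some $k$, and passes $k$ marked corners. So those with $k>1/\varepsilon$ are negligible in number too.

Let $k\le1/\varepsilon$. The walk is homotopic to a simple closed curve in $\Omega$. Its deck transformation is close to a parabolic one, because $\xi$ is close to a covering. So the walk runs at a bounded distance from a rim. This rim belongs either to a puncture or to a closed geodesic of length $o(1)$, and different walks have different rims. The puncture, or the other rim of the collar, lies inside the walk and hence in $D_t$.

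\emph{Short geodesics are rare.} We claim that the other rim contains no regular point. Otherwise, along a subsequence, the tuples at the two rims converge to ideal tuples, the first of which lies in $\cO_m$. Both limits descend to punctured discs.

The function $a$ is almost constant at the first rim. So on the collar it lifts to the universal covering disc of $\C\setminus\{0,1\}$. The lift has the same mean on all circles of the collar, and its hyperbolic oscillation on the second rim is bounded. Hence the limit of $a$ at the second rim is nondegenerate as well.

Thus both limits of $f$ are coverings. At the two punctures they tend to targets $b$ and $b'$. Take a target $b''\ne b,b'$. The function $(f-b)/(f-b'')$, with an infinite factor omitted, has no zero or pole on the collar. Its winding number is positive around the first limit puncture and nonnegative around the second. This contradicts the argument principle and proves the claim. The number of walks belonging to geodesics is therefore negligible.

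\emph{Construction of the cells.} The number of walks around points of $S_0$ is negligible. If a walk surrounds a point of $S^*$, then by Lemma 3.2(i) the corresponding face contains a shared point of the model. So, up to a negligible number, at least $2dV$ walks surround a single point of $S^*$ and lie over faces of shared points. There are only $2dV$ marked corners over such faces. Hence, at all but negligibly many vertices, each of the $2d$ marked corners over shared points lies on such a walk with $k=1$.

Each vertex with this property gives a cell. For shared $x$, the chart is given by the coordinate of Lemma 3.2 at the point inside the walk. For the other $x\in X_m$, we lift a fixed path from $x_0$ to $x$ and then lift $\Delta_x$. The set $U$ consists of the lifted paths, the charts, and the $2d$ walks with their interiors. The charts are disjoint by the uniqueness of lifts and the collar theorem. With at most one exception, a cell meeting $\partial D_t$ has its vertex within a bounded distance of $\partial D_t$. This gives (ii).

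Finally, all but negligibly many unequal points $s$ have a regular point in their rim. By Lemma 3.2(ii), that point has some type $m\ne0$. So $s$ is surrounded by a closed lift of the boundary of a face. This lift has a marked corner at a point with $\xi=x_0$, and each such point serves for at most $2d$ points $s$. Apart from negligibly many cases, this point is a vertex which gives a cell. Then $s$ lies in a chart, and (i) follows.
\end{proof}

We now turn to the auxiliary functions. They involve finitely many fixed nonzero forms and sections on each model. We take $X_m$ large enough to contain all their zeros, apart from unshared points. Let $d_m$ be the degree of the model $m$, and put
\[
N_m=\int_1^r\#\{\text{cells of type $m$ in }D_t\}\,\frac{dt}t .
\]

\st{Step 1.} \emph{Almost all points of $S^*$ lie in cells, that is,}
\begin{equation}\label{all}
\sum_m2d_mN_m=T+o(T).
\end{equation}
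For $b=0,1,a$, put $h_b=(f-b)/(g-b)$ and $\eta_b=h_b'/h_b$. Define
\begin{align*}
\Phi_0&=\eta_1-a\eta_a,&\Phi_1&=\eta_0-(1-a)\eta_a,\\
\Phi_a&=a\eta_0-(a-1)\eta_1,&\Phi_\infty&=\eta_a-a\eta_1+(a-1)\eta_0 .
\end{align*}
Renumbering the targets permutes these functions, up to nonzero small factors. Direct substitution shows that $\Phi_b$ vanishes at every point of $S^*$ over the target $b$. At a point of $S^*$ over another target, it has a simple pole if the point is unequal, and it is regular otherwise. Its remaining poles have counting function $o(T)$, and $m(r,\Phi_b)=o(T)$.

On a model, the same formula defines a nonzero $1$-form. At the unshared points of (I) its residues are of the form $\pm(1\pm\frac18)$, so these points are simple poles. Hence, for every model, the orders of this form at the points of $X_m$ add up to $0$. By the argument principle, $\Phi_b$ has as many zeros as poles in the charts of each cell.

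Suppose that $\Phi_b\not\equiv0$. By Jensen's formula, the counting function of its zeros exceeds that of its poles by at most $o(T)$. So Lemma 3.3 shows that the points of $S^*$ over $b$ outside the charts have counting function $o(T)$. If no $\Phi_b$ vanishes identically, \eqref{all} now follows from Lemma 3.1.

Assume that some $\Phi_b\equiv0$. Then there are no cells, since a model has unequal points over every target. The points over one target have counting function at most $T/2+o(T)$, while $N(r,S^*)\sim T$. So at least two of the $\Phi_b$ vanish identically, say $\Phi_0$ and $\Phi_\infty$. Then every point of $S^*$ is equal, and $\eta=\eta_a$ is small. Also $\eta_1=a\eta$ and $\eta_0=\eta_1+\eta$. If $\eta\equiv0$, then $h_0$ and $h_1$ are constant, which forces $f=g$. So $\eta\not\equiv0$.

Put $x=h_1$ and $y=h_a$. Then $h_0=cxy$ for a constant $c\ne0$, and
\[
gx(cy-1)=1-x,\qquad gy(cx-1)=a(1-y).
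\]
Put $u=cy+1/y-c-1$ and $k=a'/(a\eta)$. Eliminating $g$ and then differentiating, we get
\[
cx+1/x=au+c+1,\qquad cx-1/x=ku+cy-1/y .
\]
The difference of the squares of the right-hand sides is therefore $4c$. This is a Laurent polynomial equation for $y$ with small coefficients. The coefficients of $y^2$ and $y^{-2}$ are $c^2(a^2-(k+1)^2)$ and $a^2-(k-1)^2$. They both vanish only if $a\equiv-1$, which \eqref{stand} excludes. So $y$ is small. Then $x$, $g$ and $f$ are small too, which is absurd. This proves \eqref{all}. In particular cells exist, so $a$ is nonconstant.

\st{Step 2.} \emph{Counting zeros in a cell.} By a \emph{family} near $\alpha\in\Sigma$ we mean a holomorphic family of pairs $F_a,G_a:E_a\to\PP$ of degree $d$, parametrized by $a$ near $\alpha$. We require both maps to be ramified only over $0,1,\infty,a$, with constant ramification indices. Let $Q_a(x,y)$ be the equation, of bidegree $(d,d)$, of the image cycle.

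Suppose that the member at $\alpha$ is a model. A shared point then continues to a point $P(a)$ in the fibre of $F_a$ over its target, and to a point $P'(a)$ in the fibre of $G_a$. We say that it \emph{persists} if $P\equiv P'$.

Take a cell of type $m$ over $\alpha$ on which $Q_a(f,g)\not\equiv0$. We claim that the number of zeros of $Q_a(f,g)$ in its charts is at least:

\smallskip
(A) $2dd_m$, if $Q_\alpha$ vanishes neither identically on the model nor at an unshared point;

(B) $2d^2-\chi(E)+k$, if the member at $\alpha$ is the model $m$ and $k$ shared points persist.

\smallskip
Claim (A) follows from Hurwitz's theorem, since $Q_\alpha(F,G)$ has $2dd_m$ zeros on $E$.

For (B), work in a chart and choose a local coordinate $w$ on the family. There are holomorphic maps $\phi,\psi$, close to the identity, with
\[
f=F_a(\phi),\qquad g=G_a(\psi).
\]
If $x$ is not shared, this is the implicit function theorem. Let $x$ be a shared point over $b$, at which $F$ has multiplicity $p$. Then $F_a(w)-b=\zeta(a,w)^p$ for a local coordinate $\zeta(a,\cdot)$, where we pass to reciprocals if $b=\infty$. The function $f-b$ has a single zero $s$ in the chart, of order $p$. So it has a holomorphic $p$-th root close to $\zeta(\alpha,\cdot)$, and this defines $\phi$. The same applies to $g$. At $s$ we have
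\begin{equation}\label{pers}
\phi(s)=P(a(s)),\qquad\psi(s)=P'(a(s)).
\end{equation}

Write $Q_a(F_a(w),G_a(w'))=(w-w')R(a,w,w')$. On $E\times E$, the divisor of $Q_\alpha(F,G)$ contains the diagonal exactly once, since $(F,G)$ is birational. The residual divisor meets the diagonal in $2d^2-\chi(E)$ points, counted with multiplicity. None of them is unshared, since at the unshared points $F$ and $G$ are unramified and the image curve is smooth. By Hurwitz's theorem, $R(a,\phi,\psi)$ has this many zeros in the charts. By \eqref{pers}, the factor $\phi-\psi$ has $k$ more. This proves (B).

Now let $\mathbf Q(x,y,a)$ be a polynomial which, near each $\alpha\in\Sigma$, is a unit times a product of $\ell$ factors $Q_a$ coming from families of degree $d$. Suppose that $\mathbf Q(f,g,a)\not\equiv0$. By the First Main Theorem and \eqref{all}, the counting function of its zeros is at most
\begin{equation}\label{fmt}
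\ell d\,T+o(T)=\sum_m\ell\cdot2dd_m\,N_m+o(T).
\end{equation}
Assume that each factor has at least $2dd_m$ zeros in each cell of type $m$, for all $m$ except possibly some with $N_m=o(T)$. Then \eqref{fmt} gives $N_m=o(T)$ for every type $m$ on whose cells some factor has more zeros.

\st{Step 3.} \emph{$N_m=o(T)$ for the models coming from} (I). After renumbering the targets and possibly exchanging $f$ and $g$, we may take the model to be (I) itself. Let $\sigma+1/\sigma=2-4a$, and consider
\[
F_\sigma=\frac{w(w+\sigma-1)}\sigma,\qquad G_\sigma=\frac{w^2}{2w-1},\qquad Q_\sigma=\sigma(x-y)^2-4(x-a)y(y-1).
\]
This is a family, and $Q_\sigma$ is its equation. At $w=0,1,\infty,(1-\sigma)/2$, both maps take the values $0,1,\infty,a$, with the multiplicities of (I). The model (I) is the member $\sigma=\frac12$. Put $\mathbf Q=Q_\sigma Q_{1/\sigma}$, which is a polynomial in $x,y,a$.

If a factor vanishes identically on a model, that model is a member of the family. All four shared points persist, so (B) gives $10>8$ zeros in each cell of that type.

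Otherwise (A) applies, as we now check. An unshared point lies at a pair $(b,b')$ of distinct targets. The form $Q_\sigma$ vanishes at such a pair only if $b\in\{0,1\}$, $b'\in\{\infty,a\}$, and $(\sigma,a)$ is $(\frac12,-\frac18)$ or $(-\frac12,\frac98)$. For these two values of $a$, every M\"obius map from $\{0,1,\infty,-\frac18\}$ onto $\{0,1,\infty,a\}$ respects the partition into $\{0,1\}$ and its complement. The map $F$ of the model is unramified over $b$, and hence over both $0$ and $1$. So the model has the same multiplicities as the family. Then $Q_\sigma(F,G)$ has four double zeros and a ninth zero, and it vanishes identically on the model after all.

By Step 2, it remains to exclude $\mathbf Q(f,g,a)\equiv0$. In that case the meromorphic function $\sigma=4(f-a)g(g-1)/(f-g)^2$ satisfies $\sigma+1/\sigma=2-4a$. So it is small and nonconstant. Put $w=(\sigma f+g)/(2g+\sigma-1)$. The identity
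\[
(2g+\sigma-1)^2(w^2-2gw+g)=\sigma Q_\sigma(f,g)=0
\]
gives $g=G_\sigma(w)$ and $f=F_\sigma(w)$. Now discard the points where $\sigma\in\{0,\infty,\pm1,\pm\frac12\}$. Where $w=1-\sigma$, we have $f=0\ne g$. Where $w=-\sigma$, we have $f=1\ne g$. Where $w=\frac12$, we have $g=\infty\ne f$. So all these points lie in $S_0$. This contradicts the three function theorem for $w$.

\st{Step 4.} \emph{$N_m=o(T)$ for the models coming from} (II) \emph{and} (III). Fix one of the two cases. For nondegenerate $a$, consider the following data, up to isomorphism:
\begin{itemize}
\item a covering $F_a:E_a\to\PP$ of degree $d$, ramified only over the four targets, of type $(3,1)$, respectively $(4,1,1)$, over each of them;
\item a simple point of $F_a$ over $0$;
\item a sign $\pm$.
\end{itemize}
The curve $E_a$ has genus one. Let $\iota$ be its automorphism $w\mapsto\pm w+c$ which takes the chosen point to the multiple point over $0$. Put $G_a=F_a\circ\iota$.

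By the Riemann existence theorem, these data form an algebraic curve which is a finite unramified covering of $\C\setminus\{0,1\}$ and carries an algebraic family of coverings (a Hurwitz space, see \cite{FV}). The product of the equations $Q_a$ over the sheets gives a polynomial $\mathbf Q$ as in Step 2. Every model coming from the chosen case occurs on some sheet, since for it $G=F\circ\iota$ with $\iota$ an involution.

By Step 3 we may disregard the cells coming from (I). The remaining models have no unshared points. So (A) applies to a factor unless it vanishes identically on the model. In that case $d_m$ divides $d$. As $d,d_m\in\{4,6\}$, the member of the family is then the model itself. The chosen point persists, so (B) gives at least $2d^2+1$ zeros. Thus, if $\mathbf Q(f,g,a)\not\equiv0$, the assertion follows from Step 2.

Suppose that $\mathbf Q(f,g,a)\equiv0$, and that cells of the chosen kind occur for arbitrarily large $n$. Since a cell is connected, one factor $Q_a(f,g)$ vanishes on all its charts. For large $n$, the corresponding family passes through the model, and $\phi\equiv\psi$ in each chart.

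Not all $2d$ shared points persist in this family. If they did, they would account for all the points over the targets and for all the solutions of $F_a=G_a$. Lemma 2.2 would then put every $a$ near $\alpha$ in the finite set $\Sigma$. So for some shared point, $P(a)\ne P'(a)$ whenever $a\ne\alpha$ is near $\alpha$. By \eqref{pers}, the point $s$ in the corresponding chart satisfies $a(s)=\alpha$. This is impossible, because $s\in S^*$.

Steps 3 and 4 contradict \eqref{all}. Hence $f=g$. \hfill$\square$

\section{Proof of Theorem 2}

If $f$ is transcendental and the cross-ratio is a constant outside $\Sigma$, then \eqref{stand} holds. So Section 3 applies as far as \eqref{all}. But no cell of small accuracy can exist, since $a$ stays away from $\Sigma$. This contradiction gives $f=g$.

For the second assertion, compose (I) with $w=\frac{e^z+1}{2(e^z-1)}$, which omits $\pm\frac12$. Compose (II) and (III) with the universal covering $\C\to E$. This gives three pairs of distinct transcendental functions sharing four values, namely the examples of \cite{G,R,S1}. As the order of the four values varies, their cross-ratios run through $\Sigma$. \hfill$\square$

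\end{document}
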